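\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of boundary continuity]{A short proof of boundary
continuity for obstacle problems to porous medium type equations}
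\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moring and Sch\"atzler proved that signed weak solutions to porous medium type
obstacle problems with a continuous obstacle attain continuous Cauchy--Dirichlet
data with a uniform modulus of continuity. We give a short, self-contained proof
of their theorem. De Giorgi's estimates are carried out on single time slices,
on which an elliptic energy estimate holds. One argument covers the degenerate
and the singular case, both near zero and away from zero.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the boundary behavior of solutions to obstacle problems
modeled on the porous medium equation
\[
  \partial_t\big(|u|^{q-1}u\big)-\Delta u=0,\qquad 0<q<\infty,
\]
which is degenerate for $q<1$ and singular for $q>1$. Write
$\beta(s)=|s|^{q-1}s$. In a cylinder $\Omega_T=\Omega\times(0,T)$ with lateral
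boundary $S_T=\partial\Omega\times(0,T)$ and parabolic boundary
$\partial_p\Omega_T=S_T\cup(\overline\Omega\times\{0\})$, we study the
variational inequality associated with
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{rl}
\partial_t\beta(u)-\Div\A(x,t,\beta(u),\nabla u)=0 &\text{in }\Omega_T,\\[2pt]
u\ge\psi &\text{in }\Omega_T,\\[2pt]
u=g &\text{on }S_T,\\[2pt]
u=g_o &\text{on }\Omega\times\{0\}.
\end{array}
\right.
\end{equation}
The precise setting is given in Section~\ref{subsec:def}.

Without an obstacle, interior H\"older estimates can be found in \cite{DF,DGV}
for nonnegative solutions and in \cite{Liao} for signed ones. For continuity at
the boundary we refer to \cite{Ziemer,DB-boundary}, for a barrier criterion for
the model equation to \cite{BBGS}, and for doubly nonlinear equations to
\cite{BDL,BDLS}.

For obstacle problems, existence was studied in \cite{BLS}, and interior
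H\"older continuity for H\"older continuous obstacles in
\cite{BLS-holder,CS,MS-interior}. Boundary continuity for signed solutions and
all $q>0$ is due to Moring and Sch\"atzler \cite[Theorem~1.1]{MS}. Our aim is a
simpler proof of their result, which reads as follows.

\begin{theorem}\label{thm:main}
Let $q\in(0,\infty)$, assume \eqref{eq:structure}, \eqref{eq:data} and
\eqref{eq:density}, and let $u$ be a weak solution to \eqref{eq:pde} in the
sense of Definition~\ref{def:sol}. Then $u$ is bounded, and it has a
representative whose extension by $g$ to $S_T$ and by $g_o$ to
$\overline\Omega\times\{0\}$ satisfies
\begin{equation}\label{eq:main}
 |u(x_o,t_o)-u(x_1,t_1)|\le
 \bomega\Big(|x_o-x_1|+\|u\|_\infty^{\frac{1-q}{2}}|t_o-t_1|^{\frac12}\Big)
\end{equation}
with a modulus of continuity $\bomega$ in each of the following situations.
\begin{enumerate}
\item $\mathcal K\subset\overline\Omega\times(0,T)$ is compact,
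$(x_o,t_o)\in\mathcal K\cap S_T$ and $(x_1,t_1)\in\mathcal K$. Here $\bomega$
depends only on $C_o$, $C_1$, $n$, $q$, $\alpha_*$, $\rho_o$, $\|u\|_\infty$,
$\bomega_\psi$, $\bomega_g$ and $\dist(\mathcal K,\Omega\times\{0\})$.
\item $K\subset\Omega$ is compact, $(x_o,t_o)\in K\times\{0\}$ and
$(x_1,t_1)\in K\times[0,T)$. Here $\bomega$ depends only on $C_o$, $C_1$, $n$,
$q$, $\|u\|_\infty$, $\bomega_\psi$, $\bomega_{g_o}$ and
$\dist(K,\partial\Omega)$.
\item $g\in C(\Omega_T\cup\partial_p\Omega_T)$, $g_o=g(\cdot,0)$,
$(x_o,t_o)\in\partial_p\Omega_T$ and
$(x_1,t_1)\in\Omega_T\cup\partial_p\Omega_T$. Here $\bomega$ depends only on
$C_o$, $C_1$, $n$, $q$, $\alpha_*$, $\rho_o$, $\|u\|_\infty$, $\bomega_\psi$ and
the modulus of continuity $\bomega_g$ of $g$ on $\partial_p\Omega_T$.
\end{enumerate}
\end{theorem}

The modulus is given explicitly in \eqref{eq:modulus}. It has the same form as
in \cite{MS}; in particular, it is of H\"older type if the moduli of the data
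are.

\subsection{Strategy}
Near a boundary point we fix one level $k$ above the obstacle and the boundary
data, and show that $(u-k)_+$ decays like a power of the distance to that point.
The same argument applies to $(u-k)_-$ for a level below the boundary data. We
never have to compare the supremum of $u$ with its infimum.

All we need from the variational inequality is an energy estimate of the form
$E'+D\le X$, where $E(t)$ is a weighted integral of a function of $u(\cdot,t)$
and $D(t)$ is the Dirichlet integral of a truncation. We derive it in
Section~\ref{sec:def}. Call a time \emph{elliptic} if $D$ is at most a large
multiple of $X$ at that time. At all other times $E$ decreases at a definite
rate. Hence, after a waiting time, $E$ is bounded by its values at elliptic
times (Lemma~\ref{lem:slice}). These values can be estimated by the Sobolev and
Poincar\'e inequalities in space alone, which gives both of De Giorgi's lemmas
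(Lemmas~\ref{lem:DG} and~\ref{lem:shrink}).

Since we compare $E$ at one time with $E$ at another, the size of the weight
$|u|^{q-1}$ cancels. It matters only for the waiting times, and a crude bound
shows that these are summable over all scales. This yields the decay at the
lateral boundary in Section~\ref{sec:lateral}. At the initial boundary, treated
in Section~\ref{sec:initial}, one application of Lemma~\ref{lem:DG} is enough.

\subsection{On the notion of solution}
The notion of solution and the hypotheses are those of \cite{MS}. In particular,
$u$ is not assumed to be bounded, $\A$ need not be monotone, and $\psi$ need not
have any derivatives. As in \cite{MS}, continuity up to the boundary is
expressed by \eqref{eq:main}, in which one of the two points lies on the
boundary. Interior regularity is a separate question and is not used.

\subsection{Novelty and significance}
The proof in \cite{MS} distinguishes whether $u$ is near zero, above zero or
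below zero, and builds sequences of intrinsic cylinders whose scaling changes
between these regimes. Near zero it also separates $q<1$ from $q>1$, and it
imports theorems on expansion of positivity from \cite{Liao,DGV}. Similar tools
underlie the work on signed solutions to doubly nonlinear equations in
\cite{LS,Skrypnik}. The present proof needs none of these case distinctions,
constructions or theorems. It also dispenses with showing that truncations are
sub- or supersolutions, and with a separate maximum principle. We quote only
elementary inequalities and basic facts on Sobolev functions and mollification.

Several ingredients are borrowed. The scheme of shrinking a level set and then
iterating is De Giorgi's \cite{DeGiorgi}. The idea of tracking suprema in time
of the measures of level sets, and of going back to the last time at which an
elliptic estimate is available, is due to Chen and DiBenedetto \cite{CD}; see
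also \cite[Chapter~IV]{DB-book} and \cite[Chapter~4]{DGV}. There it is combined
with logarithmic estimates and serves to shrink level sets in the singular
range. Our observation is that at the boundary it works with the plain energy
estimate, for every $q$, at every level, and for both of De Giorgi's lemmas.
From \cite{MS} we take the admissible truncation levels, the extension of
truncations across the boundary, and the shift that keeps a mollified solution
above the obstacle.

\section{Definition and some properties of solutions}\label{sec:def}

\subsection{Notation}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is bounded and open, and
$0<T<\infty$. We write $B_r=B_r(0)$, $f(t)=f(\cdot,t)$,
$s_\pm=\max\{\pm s,0\}$ and
\[
 \mathfrak g_\pm(v,k)=\pm\int_k^v(s-k)_\pm\,\beta'(s)\ds\ \ge0 .
\]
A \emph{cutoff function} in a ball is a Lipschitz function of $x$ with values in
$[0,1]$ and compact support in that ball. Unless stated otherwise, $c\ge1$
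denotes a constant depending only on $C_o,C_1,n,q$.

We use Poincar\'e's inequality in the following form. If $p\in\{1,2\}$ and
$f\in W^{1,p}(B_r)$ vanishes on a set of measure at least $\vartheta|B_r|$,
where $\vartheta>0$, then
\begin{equation}\label{eq:poincare}
 \int_{B_r}|f|^p\dx\le c(n,\vartheta)\,r^p\int_{B_r}|\nabla f|^p\dx .
\end{equation}

\subsection{Definition of solutions}\label{subsec:def}
Let $\A\colon\Omega_T\times\R\times\R^n\to\R^n$ be a Carath\'eodory function
such that, with constants $C_o,C_1>0$,
\begin{equation}\label{eq:structure}
 \A(x,t,v,\xi)\cdot\xi\ge C_o|\xi|^2,\qquad |\A(x,t,v,\xi)|\le C_1|\xi|
\end{equation}
for a.e.\ $(x,t)$ and all $(v,\xi)$. Denote by $K_\psi$ the set of all
$v\in C((0,T);L^{q+1}(\Omega))\cap L^2(0,T;H^1(\Omega))$ with $v\ge\psi$ a.e.\
in $\Omega_T$. The data satisfy
\begin{equation}\label{eq:data}
 \psi\in C(\overline{\Omega_T}),\quad
 g\in K_\psi\cap C(\Omega_T\cup\overline{S_T}),\quad
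 g_o\in C(\overline\Omega),\quad g_o\ge\psi(\cdot,0).
\end{equation}
Their moduli of continuity on $\overline{\Omega_T}$, $\overline{S_T}$ and
$\overline\Omega$, with respect to $|x-y|+|t-s|^{1/2}$, are called
$\bomega_\psi$, $\bomega_g$ and $\bomega_{g_o}$. We define $\bar g$ on
$\partial_p\Omega_T$ by $\bar g=g$ on $S_T$ and $\bar g=g_o$ on
$\overline\Omega\times\{0\}$. Then $\bar g$ is bounded and $\bar g\ge\psi$.
Finally, for some $\alpha_*\in(0,1)$ and $\rho_o>0$ we require
\begin{equation}\label{eq:density}
 |B_\rho(x_o)\setminus\Omega|\ge\alpha_*|B_\rho|
 \quad\text{for all }x_o\in\partial\Omega\text{ and }0<\rho\le\rho_o .
\end{equation}
Inside integrals, $\A$ stands for $\A(x,t,\beta(u),\nabla u)$.

\begin{definition}\label{def:sol}
We call $u\in K_\psi$ a weak solution to \eqref{eq:pde} if
$u-g\in L^2(0,T;H^1_0(\Omega))$,
\begin{equation}\label{eq:initial}
 \lim_{h\downarrow0}\frac1h\int_0^h\!\int_\Omega|u-g_o|^{q+1}\dx\dt=0,
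\end{equation}
and
\begin{equation}\label{eq:VI}
\begin{split}
 \iint_{\Omega_T}\eta\Big[\alpha'\Big(\tfrac{q}{q+1}|u|^{q+1}-\beta(u)v\Big)
 &-\alpha\beta(u)\partial_tv\Big]\dx\dt\\
 &+\iint_{\Omega_T}\alpha\A\cdot\nabla\big(\eta(v-u)\big)\dx\dt\ge0
\end{split}
\end{equation}
for all nonnegative $\alpha\in W^{1,\infty}_0([0,T])$ and
$\eta\in C^1_0(\Omega)$, and all $v\in K_\psi\cap C([0,T];L^{q+1}(\Omega))$ with
$\partial_tv\in L^{q+1}(\Omega_T)$.
\end{definition}

From now on, the assumptions of Theorem~\ref{thm:main} are in force.

\subsection{Energy estimate for truncations}
Let $Q=B\times I$, where $B\subset\R^n$ is an open ball and
$I\subset(-\infty,T)$ is a bounded open interval. A level $k\in\R$ is
\emph{admissible} in $Q$
\begin{itemize}
\item for the sign $+$ if $k\ge\bar g$ on $Q\cap\partial_p\Omega_T$ and
$k\ge\psi$ in $Q\cap\Omega_T$;
\item for the sign $-$ if $k\le\bar g$ on $Q\cap\partial_p\Omega_T$.
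\end{itemize}
We extend $(u-k)_\pm$ and $\mathfrak g_\pm(u,k)$ by zero outside $\Omega_T$, in
particular to $t\le0$.

\begin{lemma}\label{lem:energy}
Let $k$ be admissible in $Q$ for the sign $\pm$, and put
$\Lambda=2\max\{1,C_1^2\}/C_o$. Then $(u-k)_\pm\in L^2(I;H^1(B))$, and for every
cutoff function $\zeta$ in $B$ and all $t_1<t_2$ in $I$,
\begin{equation}\label{eq:energy-u}
\begin{split}
 \int_B\zeta^2\mathfrak g_\pm(u,k)\dx\,\Big|_{t_1}^{t_2}
 &+\frac1\Lambda\int_{t_1}^{t_2}\!\!\int_B\zeta^2|\nabla(u-k)_\pm|^2\dx\dt\\
 &\le\Lambda\int_{t_1}^{t_2}\!\!\int_B(u-k)_\pm^2|\nabla\zeta|^2\dx\dt .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $J=I\cap(0,T)$ and $f=\zeta(u-k)_\pm$.

\emph{Step 1: Boundary values.} For a.e.\ $t\in J$, the function
$\zeta(g(t)-k)_\pm$ belongs to $H^1(\Omega)\cap C(\overline\Omega)$ and vanishes
on $\partial\Omega$, so it lies in $H^1_0(\Omega)$. Thus
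$0\le f\le\zeta|u-g|+\zeta(g-k)_\pm$ places $f(t)\in H^1(\Omega)$ between two
functions in $H_0^1(\Omega)$, and hence $f(t)\in H^1_0(\Omega)$; see
\cite[Chapter~1]{HKM} for both facts. As $\zeta$ is arbitrary, the gradient of
$(u-k)_\pm(t)$ in $B$ is the zero extension of its gradient in $B\cap\Omega$.
This proves the first claim.

\emph{Step 2: The comparison map.} Let $\alpha\in C_0^\infty(J)$ and
$\eta\in C_0^1(B\cap\Omega)$ be nonnegative. Choose $[t',t'']\subset J$ with
$\spt\alpha\subset(t',t'')$, $u(t')\in H^1(\Omega)$ and $u(t')\ge\psi(t')$. For
$h>0$ and $t\in[t',t'']$ set
\[
 u_h(t)=e^{\frac{t'-t}{h}}u(t')+\frac1h\int_{t'}^te^{\frac{s-t}{h}}u(s)\ds ,
\]
and define $\psi_h$ in the same way. This is the usual exponential mollification
(see e.g.\ \cite{KL}). It satisfies $\partial_tu_h=(u-u_h)/h$ and
$u_h\ge\psi_h$. As $h\downarrow0$, we have $u_h\to u$ in
$L^{q+1}(\Omega\times(t',t''))$ and in $L^2(t',t'';H^1(\Omega))$, and
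$\eps_h:=\sup_{\Omega\times[t',t'']}|\psi_h-\psi|\to0$.

Let $P(s)=s\mp(s-k)_\pm$, that is, $P(s)=\min\{s,k\}$ for the sign $+$ and
$P(s)=\max\{s,k\}$ for the sign $-$. Since $k$ is admissible,
$P(u_h)+\eps_h\ge\psi$ in $U=(B\cap\Omega)\times(t',t'')$. Take
$\chi\in C_0^\infty(U;[0,1])$ with $\chi=1$ near $\spt(\alpha\eta)$. Then
\[
 v=\chi\big(P(u_h)+\eps_h\big)+(1-\chi)\max_{\overline{\Omega_T}}\psi
\]
is allowed in \eqref{eq:VI}, and $v=P(u_h)+\eps_h$ near $\spt(\alpha\eta)$. At
a.e.\ point where $\partial_tP(u_h)\ne0$, we have $P(u_h)=u_h$ and
$\partial_tP(u_h)=(u-u_h)/h$. Since $\beta$ is increasing, it follows that
\[
 \beta(u)\,\partial_tP(u_h)\ge\beta(u_h)\,\partial_tP(u_h)
 =\tfrac1{q+1}\partial_t|P(u_h)|^{q+1}.
\]
We insert this in \eqref{eq:VI}, integrate by parts in time and let
$h\downarrow0$. In view of the identity
\[
 \tfrac q{q+1}|u|^{q+1}-\beta(u)P(u)+\tfrac1{q+1}|P(u)|^{q+1}
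 =\mathfrak g_\pm(u,k),
\]
the result is
\begin{equation}\label{eq:weak-energy}
 -\iint_{\Omega_T}\alpha'\eta\,\mathfrak g_\pm(u,k)\dx\dt
 \pm\iint_{\Omega_T}\alpha\A\cdot\nabla\big(\eta(u-k)_\pm\big)\dx\dt\le0 .
\end{equation}
By approximation, $\eta$ may be any nonnegative Lipschitz function with compact
support in $B\cap\Omega$.

\emph{Step 3: The lateral boundary.} For $0<\lambda\le\rho_o/3$ let
$\Sigma_\lambda=\{x\in\Omega:\dist(x,\partial\Omega)<2\lambda\}$. The balls of
radius $3\lambda$ centered at a maximal $\lambda$-separated subset of
$\partial\Omega$ cover $\Sigma_\lambda$, with overlap bounded in terms of $n$.
Summing \eqref{eq:poincare} over these balls and using \eqref{eq:density}, we
get
\[
 \|f\|_{L^2(\Sigma_\lambda\times J)}
 \le c(n,\alpha_*)\,\lambda\,\|\nabla f\|_{L^2(\Omega\times J)}.
\]
Now take $\eta=\zeta^2\eta_\lambda$ in \eqref{eq:weak-energy}, where
$\eta_\lambda=\min\{1,(\dist(\cdot,\partial\Omega)/\lambda-1)_+\}$ in $\Omega$.
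The term containing $\nabla\eta_\lambda$ is bounded in absolute value by
\[
 C_1\|\alpha\|_\infty\|\nabla u\|_{L^2(\Sigma_\lambda\times J)}\,
 \lambda^{-1}\|f\|_{L^2(\Sigma_\lambda\times J)},
\]
which tends to zero with $\lambda$. Thus \eqref{eq:weak-energy} holds for
$\eta=\zeta^2$. By \eqref{eq:structure} and Young's inequality,
\[
 \pm\A\cdot\nabla\big(\zeta^2(u-k)_\pm\big)\ge
 \Lambda^{-1}\zeta^2|\nabla(u-k)_\pm|^2-\Lambda(u-k)_\pm^2|\nabla\zeta|^2 .
\]
The map $v\mapsto\mathfrak g_\pm(v,k)$ is continuous from $L^{q+1}(\Omega)$ to
$L^1(\Omega)$, and $u\in C((0,T);L^{q+1}(\Omega))$. Letting $\alpha$ tend to the
indicator function of $(t_1,t_2)$, we therefore obtain \eqref{eq:energy-u} for
all $t_1<t_2$ in $J$.

\emph{Step 4: The initial boundary.} Suppose that $0\in I$. Then
$\mathfrak g_\pm(g_o,k)=0$ in $B\cap\Omega$. By \eqref{eq:initial},
$u(t_1)\to g_o$ in $L^{q+1}(\Omega)$ along some sequence $t_1\downarrow0$. This
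gives \eqref{eq:energy-u} for $t_1=0$, and times $t\le0$ contribute nothing.
\end{proof}

\subsection{Boundedness of solutions}

\begin{lemma}\label{lem:bounded}
The number $M:=\|u\|_\infty$ is finite, and $|\bar g|\le M$.
\end{lemma}

\begin{proof}
Use \eqref{eq:energy-u} for the sign $+$ with $B\supset\overline\Omega$,
$I=(-1,T)$, $\zeta=1$ in $\Omega$, $t_1=0$ and $k=\max\{\sup\bar g,\max\psi\}$.
The right-hand side vanishes, so $\min\psi\le u\le k$.

The bound $|g_o|\le M$ follows from \eqref{eq:initial}. Suppose that
$g(z_o)<k<-M$ or $g(z_o)>k>M$ for some $z_o\in S_T$. Then $k$ is admissible in a
small cylinder $B\times I$ centered at $z_o$, for the sign $+$ or $-$
respectively. For a.e.\ $t\in I$, the function
$\min\{(u-k)_\pm(t),|k|-M\}\in H^1(B)$ is then a positive multiple of the
indicator function of $B\cap\Omega$. This is impossible, because
$0<|B\cap\Omega|<|B|$.
\end{proof}

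If $M=0$, then $u$ and $\bar g$ vanish and there is nothing to prove. We assume
$M>0$.

\subsection{Rescaling}\label{subsec:rescaling}
Fix $z_o=(x_o,t_o)\in\partial_p\Omega_T$ and $\rho>0$, where $\rho\le\rho_o$ if
$z_o\in S_T$. Let
\[
 Q=B_\rho(x_o)\times\big(t_o-M^{q-1}\rho^2,\ \min\{T,t_o+M^{q-1}\rho^2\}\big)
\]
and
\[
 k_+=\max\Big\{\sup_{Q\cap\partial_p\Omega_T}\bar g,\
 \sup_{Q\cap\Omega_T}\psi\Big\},\qquad
 k_-=\inf_{Q\cap\partial_p\Omega_T}\bar g .
\]
Lemma~\ref{lem:bounded} and $\psi\le u$ give $|k_\pm|\le M$. For either sign,
define
\begin{equation}\label{eq:w}
 w(x,t)=M^{-1}(u-k_\pm)_\pm\big(x_o+\rho x,\ t_o+M^{q-1}\rho^2t\big).
\end{equation}
In the new variables $Q$ becomes $B_1\times(-1,t_*)$ with $t_*\in(0,1]$. We have
$w\in L^2(-1,t_*;H^1(B_1))$ and $0\le w\le2$. Here and below, pointwise bounds
for $w$ are meant for \emph{every} $t$ and a.e.\ $x$. Put
\[
 \kappa=\pm k_\pm/M\in[-1,1],\qquad b(s)=\beta(\kappa+s),\qquad
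 G(v,l)=\int_l^v(s-l)_+\,b'(s)\ds .
\]
For $l\ge0$ the level $k=k_\pm\pm Ml$ is admissible in $Q$, and at corresponding
points $(u-k)_\pm=M(w-l)_+$ and $\mathfrak g_\pm(u,k)=M^{q+1}G(w,l)$. So for
both signs \eqref{eq:energy-u} turns into
\begin{equation}\label{eq:energy}
\begin{split}
 \int_{B_1}\zeta^2G(w,l)\dx\,\Big|_{t_1}^{t_2}
 &+\frac1\Lambda\int_{t_1}^{t_2}\!\!\int_{B_1}\zeta^2|\nabla(w-l)_+|^2\dx\dt\\
 &\le\Lambda\int_{t_1}^{t_2}\!\!\int_{B_1}(w-l)_+^2|\nabla\zeta|^2\dx\dt
\end{split}
\end{equation}
for all $l\ge0$, all $-1<t_1<t_2<t_*$ and all cutoff functions $\zeta$ in $B_1$.
In Sections~\ref{sec:aux}--\ref{sec:initial} we work only with $w$ and
\eqref{eq:energy}.

\section{Auxiliary results}\label{sec:aux}

\subsection{An algebraic lemma}
Recall the elementary fact that for $s_1<s_2$ the difference
$\beta(s_2)-\beta(s_1)$ is comparable to $\max\{|s_1|,|s_2|\}^{q-1}(s_2-s_1)$,
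with constants depending only on $q$ (see e.g.\ \cite[Lemma~2.1]{BDL}). In
particular, there is $c_1=c_1(q)$ with
\begin{equation}\label{eq:b}
 c_1^{-1}\le b(2)-b(0)\le c_1 .
\end{equation}
For $l<m$ we write $N(m,l)=(m-l)(b(m)-b(l))$. Clearly
\begin{equation}\label{eq:G-upper}
 G(v,l)\le(v-l)_+\big(b(m)-b(l)\big)\le N(m,l)\quad\text{for }v\le m .
\end{equation}
The next lemma holds regardless of where the interval $[l,m]$ lies relative to
the zero of $b$. This is why no case distinctions arise later.

\begin{lemma}\label{lem:algebra}
Let $l\le v_1<v_2\le m$ and $\sigma=\frac{v_2-v_1}{m-l}$. Then, with $c=c(q)$,
\[
 c^{-1}\sigma^{q+2}N(m,l)\le G(v_2,v_1)\le G(v_2,l)-G(v_1,l)
 \le c\,\sigma^{\min\{1,q\}}N(m,l).
\]
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be the maxima of $|\kappa+s|$ over $[l,m]$ and $[v_1,v_2]$.
From $H'\le H\le H'+m-l$ and $\sigma(m-l)\le2H'$ we get $\sigma/3\le H'/H\le1$.
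The quotient below is comparable to $\sigma(H'/H)^{q-1}$, and hence
\[
 c^{-1}\sigma^{q+1}\le\frac{b(v_2)-b(v_1)}{b(m)-b(l)}
 \le c\,\sigma^{\min\{1,q\}} .
\]
We apply this to $[v_1,v_2]$ and to its upper half, and note that
\begin{align*}
 \tfrac{v_2-v_1}{2}\Big(b(v_2)-b\big(\tfrac{v_1+v_2}{2}\big)\Big)
 \le G(v_2,v_1)&\le G(v_2,l)-G(v_1,l)\\
 &\le(m-l)\big(b(v_2)-b(v_1)\big).\qedhere
\end{align*}
\end{proof}

\subsection{Reduction to elliptic times}
Given a level $l$ and a cutoff function $\zeta$, we write
\[
 E(s)=\int_{B_1}\zeta^2G(w(s),l)\dx,\qquad
 D(s)=\int_{B_1}\zeta^2|\nabla(w(s)-l)_+|^2\dx .
\]

\begin{lemma}\label{lem:slice}
Let $0\le l<m\le2$ and $0<r<1$, and let $\zeta$ be a cutoff function that
vanishes outside $B_r$ and satisfies $|\nabla\zeta|\le1/\delta$. Let $a\ge-1$
and $a+\delta^2/(m-l)<t<t_*$, and suppose that
\[
 w(s)\le m\ \text{ in }B_r\quad\text{and}\quad|\{w(s)>l\}\cap B_r|\le V
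 \qquad\text{for all }s\in(a,t).
\]
Call $s\in(a,t)$ \emph{elliptic} if $w(s)\in H^1(B_1)$ and
\begin{equation}\label{eq:elliptic}
 D(s)\le\Lambda(\Lambda+c_1)\,\frac{(m-l)^2}{\delta^2}\,V .
\end{equation}
Then elliptic times exist, and $E(t)\le\sup\{E(s):s\text{ is elliptic}\}$.
\end{lemma}

\begin{proof}
Put $X=(m-l)^2V/\delta^2$ and $\theta=\delta^2/(m-l)$. For $s\in(a,t)$,
\eqref{eq:b} and \eqref{eq:G-upper} give $E(s)\le c_1(m-l)V=c_1X\theta$, and
\eqref{eq:energy} gives
\[
 E(t)\le E(s)+\int_s^t\big(\Lambda X-\Lambda^{-1}D(s')\big)\ds' .
\]
At a.e.\ non-elliptic time the integrand is strictly less than $-c_1X\le0$. If
there were no elliptic time, the choice $s=t-\theta$ would give $E(t)<0$, which
is absurd. Let $s_*\le t$ be the supremum of the elliptic times. The integrand
is negative a.e.\ in $(s_*,t)$, so $E(t)\le E(s)+\Lambda X(s_*-s)$ for every
elliptic $s$. Now let $s$ tend to $s_*$ through elliptic times.
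\end{proof}

\subsection{A De Giorgi type lemma}

\begin{lemma}\label{lem:DG}
There is $\nu_o=\nu_o(C_o,C_1,n,q)\in(0,1)$ with the following property. Let
$0\le l<m\le2$, $0<r<1$, $0<\xi\le\frac12$ and $(a,\tau)\subset(-1,t_*)$. If
$w\le m$ in $B_r\times(a,\tau)$ and
\[
 |\{w(t)>l\}\cap B_r|\le\nu_o\,\xi^{n(q+2)}|B_r|
 \quad\text{for all }t\in(a,\tau),
\]
then $w\le l+\xi(m-l)$ in $B_{r/2}\times\big(a+\frac{r^2}{m-l},\tau\big)$.
\end{lemma}

\begin{proof}
Write $L=m-l$ and $N=N(m,l)$. We may assume that $a+r^2/L<\tau$. For $j\ge0$ let
\begin{gather*}
 l_j=l+(1-2^{-j})\xi L,\qquad r_j=(1+2^{-j})\frac r2,\qquad
 a_j=a+(1-2^{-j})\frac{r^2}{L},\\
 V_j=\sup_{a_j<t<\tau}|\{w(t)>l_j\}\cap B_{r_j}| .
\end{gather*}
Choose a cutoff function $\zeta$ with $\zeta=1$ in $B_{r_{j+1}}$, $\zeta=0$
outside $B_{r_j}$ and $|\nabla\zeta|\le1/\delta$, where $\delta=2^{-j-2}r$.
Since $m-l_j\ge L/2$, we have $a_{j+1}-a_j\ge\delta^2/(m-l_j)$. So
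Lemma~\ref{lem:slice} applies to each $t\in(a_{j+1},\tau)$, with
$(l_j,r_j,a_j,V_j)$ in place of $(l,r,a,V)$.

Let $s$ be an elliptic time. The function $f=\zeta^2(w(s)-l_j)_+$ vanishes
outside a set of measure at most $V_j$. H\"older's inequality, Sobolev's
inequality $\|f\|_{n/(n-1)}\le c\|\nabla f\|_1$ and \eqref{eq:elliptic} yield
\[
 \int_{B_1} f\dx\le cV_j^{\frac1n}\int_{B_1}|\nabla f|\dx
 \le cV_j^{\frac1n}\Big(V_j^{\frac12}D(s)^{\frac12}+\frac{L}{\delta}V_j\Big)
 \le\frac{c\,2^jL}{r}\,V_j^{1+\frac1n}.
\]
By \eqref{eq:G-upper}, $E(s)\le(N/L)\int_{B_1}f\dx$. Therefore
Lemma~\ref{lem:slice} gives
\[
 G(l_{j+1},l_j)\,|\{w(t)>l_{j+1}\}\cap B_{r_{j+1}}|\le E(t)
 \le\frac{c\,2^jN}{r}\,V_j^{1+\frac1n}.
\]
Lemma~\ref{lem:algebra} shows that
$G(l_{j+1},l_j)\ge c^{-1}(2^{-j}\xi)^{q+2}N$. Thus $N$ cancels, and
$Y_j=V_j/|B_r|$ satisfies
\[
 Y_{j+1}\le c\,\xi^{-(q+2)}\,2^{(q+3)j}\,Y_j^{1+\frac1n}.
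\]
With this $c$, let $\nu_o=c^{-n}2^{-(q+3)n^2}$. Then
$Y_j\le2^{-(q+3)nj}Y_0$ by induction. Hence $Y_j\to0$, which proves the lemma.
\end{proof}

\section{Continuity up to the lateral boundary}\label{sec:lateral}

In this section $z_o\in S_T$, and constants may also depend on $\alpha_*$. By
\eqref{eq:density},
\begin{equation}\label{eq:zero-set}
 |\{w(t)=0\}\cap B_r|\ge\alpha_*|B_r|
 \quad\text{for all }0<r\le1\text{ and }-1<t<t_* .
\end{equation}

\subsection{Shrinking of level sets}

\begin{lemma}\label{lem:shrink}
For every $\nu\in(0,1)$ there is
$\eps=\eps(C_o,C_1,n,q,\alpha_*,\nu)\in(0,\frac12]$ with the following property.
Let $0<m\le2$, $0<r<\frac12$ and $a\ge-1$. If $w\le m$ in
$B_{2r}\times(a,t_*)$, then
\[
 |\{w(t)>(1-\eps)m\}\cap B_r|\le\nu|B_{2r}|
 \quad\text{whenever }a+\frac{r^2}{\eps m}<t<t_* .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\min\{1,(2-|x|/r)_+\}$, and let $\mu$ be the measure with density
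$\zeta^2/|B_{2r}|$. Its total mass is at most $1$. For $0<\lambda<1$, the set
$\{\zeta^2>\lambda\}$ is a ball between $B_r$ and $B_{2r}$. Applying
\eqref{eq:poincare} on these balls and integrating in $\lambda$, we find that
\begin{equation}\label{eq:weighted}
 \int|f|\dmu\le c\,r\int|\nabla f|\dmu
\end{equation}
for every $f\in H^1(B_{2r})$ with $|\{f=0\}\cap B_r|\ge\alpha_*|B_r|$.

With $\sigma\in(0,\frac12]$ to be chosen, define for $j\ge0$
\[
 L_j=\sigma^jm,\qquad l_j=m-L_j,\qquad a_j=a+\frac{r^2}{L_j},\qquad
 Y_j=\sup_{a_j<t<t_*}\mu\{w(t)>l_j\},
\]
where $Y_j=0$ if $a_j\ge t_*$. Then $1\ge Y_0\ge Y_1\ge\cdots$. Abbreviate
$G_j=G(m,l_j)$ and $N_j=N(m,l_j)$, so that $0<G_j\le N_j$. The constants $c$
below do not depend on $\sigma$ or $j$.

Suppose that $a_{j+1}<t<t_*$. Since $a_{j+1}-a_j\ge r^2/L_j$,
Lemma~\ref{lem:slice} applies with $\delta=r$ and with $(l_j,2r,a_j,|B_{2r}|)$
in place of $(l,r,a,V)$. Let $s$ be an elliptic time, and put $l'=l_j+L_j/2$ and
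$y=\mu\{w(s)\ge l'\}$. The set $\{l_j<w(s)<l'\}$ has $\mu$-measure at most
$Y_j-y$, and the gradient of $f=\min\{(w(s)-l_j)_+,L_j/2\}$ vanishes a.e.\
outside it. By \eqref{eq:zero-set}, \eqref{eq:weighted}, H\"older's inequality
and \eqref{eq:elliptic},
\[
 \tfrac12L_j\,y\le\int f\dmu
 \le c\,r\,(Y_j-y)^{\frac12}\Big(\frac{D(s)}{|B_{2r}|}\Big)^{\frac12}
 \le c\,L_j(Y_j-y)^{\frac12}.
\]
Consequently $Y_j=y+(Y_j-y)\le c\,(Y_j-y)^{1/2}$. Moreover,
$G_j-G(l',l_j)\ge N_j/c$ by Lemma~\ref{lem:algebra}. These two bounds give
\begin{align*}
 \int G(w(s),l_j)\dmu&\le G_j\,y+G(l',l_j)(Y_j-y)\\
 &=G_jY_j-\big(G_j-G(l',l_j)\big)(Y_j-y)\le G_jY_j-c^{-1}N_jY_j^2 .
\end{align*}
By Lemma~\ref{lem:slice}, the final bound also holds at time $t$. On the other
hand, Lemma~\ref{lem:algebra} yields
$G(l_{j+1},l_j)\ge G_j-c\,\sigma^{\min\{1,q\}}N_j$, so that
\[
 \int G(w(t),l_j)\dmu\ge G_j\,\mu\{w(t)>l_{j+1}\}-c\,\sigma^{\min\{1,q\}}N_j .
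\]
Taking the supremum over $t$, we arrive at
\begin{equation}\label{eq:recursion}
 Y_{j+1}\le Y_j-\frac{N_j}{G_j}\Big(c^{-1}Y_j^2-c\,\sigma^{\min\{1,q\}}\Big)
 \quad\text{if }a_{j+1}<t_* .
\end{equation}

With this $c$, fix $\sigma$ so that $c\,\sigma^{\min\{1,q\}}\le\nu^2/(2c)$, and
fix an integer $j_*>2c/\nu^2$. If $Y_{j_*}>\nu$, then \eqref{eq:recursion} and
$N_j\ge G_j$ give $Y_{j+1}\le Y_j-\nu^2/(2c)$ for all $j<j_*$, which contradicts
$Y_0\le1$. Hence $Y_{j_*}\le\nu$, and the lemma holds with $\eps=\sigma^{j_*}$.
\end{proof}

\subsection{Decay estimate up to the lateral boundary}

\begin{proposition}\label{prop:lateral}
There are $c\ge1$ and $\gamma\in(0,1)$, depending only on $C_o,C_1,n,q$ and
$\alpha_*$, such that $w(x,t)\le c|x|^\gamma$ in $B_1\times(-\frac12,t_*)$.
\end{proposition}

\begin{proof}
Take $\eps$ from Lemma~\ref{lem:shrink} for $\nu=2^{-n(q+3)}\nu_o$. We apply
that lemma and then Lemma~\ref{lem:DG} with $l=(1-\eps)m$ and $\xi=\frac12$.
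With $R=2r<1$, this shows that $w\le m$ in $B_R\times(a,t_*)$ implies
\[
 w\le\big(1-\tfrac\eps2\big)m\quad\text{in }
 B_{R/4}\times\Big(a+\frac{R^2}{2\eps m},\,t_*\Big).
\]
We iterate this, starting from $a=-1$, with $R_j=4^{-j}\sqrt\eps$ and
$m_j=2(1-\frac\eps2)^j\ge2^{1-j}$. The total waiting time is
\[
 \sum_{j=0}^\infty\frac{R_j^2}{2\eps m_j}
 \le\frac14\sum_{j=0}^\infty8^{-j}<\frac12 .
\]
Hence $w\le m_j$ in $B_{R_j}\times(-\frac12,t_*)$ for every $j\ge0$. Define
$\gamma$ by $4^{-\gamma}=1-\frac\eps2$. For $R_{j+1}\le|x|<R_j$ we have
$m_j\le2(4|x|/\sqrt\eps)^\gamma$, and for $|x|\ge R_0$ the claim follows from
$w\le2$.
\end{proof}

\section{Continuity up to the initial boundary}\label{sec:initial}

Now let $z_o\in\overline\Omega\times\{0\}$. Then $w(t)=0$ for $t\le0$. The
constants in this section do not depend on $\alpha_*$.

\begin{proposition}\label{prop:initial}
With $\gamma=\frac{2}{(n+1)(q+2)}$, we have $w(x,t)\le c\,t^{\gamma/2}$ in
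$B_{1/4}\times(0,t_*)$.
\end{proposition}

\begin{proof}
Let $0<\tau\le t_*$ and $0<\xi\le\frac12$. We use \eqref{eq:energy} with $l=0$,
$t_1=0$ and a fixed cutoff function that equals $1$ in $B_{1/2}$. Since
$G(\xi,0)\ge\xi^{q+2}/c$ by Lemma~\ref{lem:algebra} and \eqref{eq:b}, we obtain
\[
 |\{w(t)>\xi\}\cap B_{1/2}|\le c\,\tau\,\xi^{-(q+2)}
 \quad\text{for all }t\in(-1,\tau).
\]
The right-hand side equals $\nu_o\xi^{n(q+2)}|B_{1/2}|$ for
$\xi=c_2\tau^{\gamma/2}$, with a suitable $c_2=c_2(C_o,C_1,n,q)$. If this $\xi$
is at most $\frac12$, then Lemma~\ref{lem:DG} with $l=\xi$, $m=2$, $r=\frac12$
and $a=-1$ gives $w\le3\xi$ in $B_{1/4}\times(0,\tau)$. Otherwise $w\le2<4\xi$.
Thus $w(t)\le4c_2\tau^{\gamma/2}$ in $B_{1/4}$ whenever $0<t<\tau$, and we let
$\tau\downarrow t$.
\end{proof}

\section{Proof of the main theorem}

For $z\in\Omega_T$, let $u(z)$ be the upper limit, as $r\downarrow0$, of the
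mean values of $u$ over the balls in $\R^{n+1}$ with center $z$ and radius $r$.
By Lebesgue's theorem this defines a representative of $u$. It agrees with the
continuous representative on any open set where one exists. On
$\partial_p\Omega_T$ we set $u=\bar g$. Then $|u|\le M$ everywhere, by
Lemma~\ref{lem:bounded}.

Let $z_o$, $\rho$, $Q$ and $k_\pm$ be as in Section~\ref{subsec:rescaling}, and
for $z=(x,t)$ write
\[
 d(z)=|x-x_o|+M^{\frac{1-q}{2}}|t-t_o|^{\frac12}.
\]
By \eqref{eq:w} and Proposition~\ref{prop:lateral} or~\ref{prop:initial},
applied for both signs,
\[
 k_--cM\big(d(z)/\rho\big)^\gamma\le u(z)\le k_++cM\big(d(z)/\rho\big)^\gamma
\]
for a.e.\ $z\in\Omega_T$ with $d(z)<\rho/4$. The bounds are continuous in $z$,
so our representative satisfies them at every such point. They also hold for
$z\in Q\cap\partial_p\Omega_T$, by the definition of $k_\pm$. Since
$\psi(z_o)\le\bar g(z_o)=u(z_o)$, it follows that
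\begin{equation}\label{eq:decay}
 |u(z)-u(z_o)|\le\osc_{Q\cap\partial_p\Omega_T}\bar g+\osc_{Q\cap\Omega_T}\psi
 +cM\Big(\frac{d(z)}{\rho}\Big)^{\gamma}
\end{equation}
whenever $z\in\Omega_T\cup\partial_p\Omega_T$ and $d(z)<\rho/4$. We take
$c\ge8$, so that \eqref{eq:decay} is trivially true for $d(z)\ge\rho/4$ as well.
The constants $c$ and $\gamma$ depend only on $C_o,C_1,n,q$ if $t_o=0$. If they
may also depend on $\alpha_*$, they can be chosen the same for all
$z_o\in\partial_p\Omega_T$.

In the three situations of Theorem~\ref{thm:main}, define $R$ and $\bomega_*$ by
\begin{enumerate}
\item $R=\min\big\{\rho_o,\,
\big(M^{1-q}\dist(\mathcal K,\Omega\times\{0\})\big)^{1/2}\big\}$ and
$\bomega_*=\bomega_g$;
\item $R=\dist(K,\partial\Omega)$ and $\bomega_*=\bomega_{g_o}$;
\item $R=\rho_o$ and $\bomega_*=\bomega_g$.
\end{enumerate}
Let $\rho\le R$. The set $Q\cap\partial_p\Omega_T$ is contained in $S_T$ in
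situation~(1) and in $\Omega\times\{0\}$ in situation~(2). The diameter of $Q$
with respect to $|x-y|+|t-s|^{1/2}$ is at most $c_M\rho$, where
$c_M=2+2M^{(q-1)/2}$. So in all three situations the two oscillations in
\eqref{eq:decay} add up to at most $(\bomega_*+\bomega_\psi)(c_M\rho)$.

Let $z_1=(x_1,t_1)$. If $0<d(z_1)\le R$, the choice $\rho=\sqrt{R\,d(z_1)}$
gives \eqref{eq:main} with
\begin{equation}\label{eq:modulus}
 \bomega(r)=(\bomega_*+\bomega_\psi)\big(c_M\sqrt{Rr}\big)
 +cM\Big(\frac rR\Big)^{\frac\gamma2}.
\end{equation}
If $d(z_1)>R$, then \eqref{eq:main} holds because $\bomega(d(z_1))\ge2M$. This
modulus has the stated dependencies, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
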